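\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Kn}{\mathrm{K\!n}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Taylor--Couette flow at arbitrary rotation speeds]{The Boltzmann equation for Taylor--Couette flow at arbitrary rotation speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Boltzmann equation between two coaxial rotating cylinders with diffuse reflection and prescribed total mass. Duan, Wang and Wang treated this problem for a small relative rotation speed, with polynomially weighted bounds. We prove existence without any smallness condition: the two wall speeds, the two wall temperatures, the mass and the Knudsen number are arbitrary, and the collision kernel is not truncated at small or large velocities. For hard spheres the solution is bounded and lies between two Gaussians. For all other cutoff hard potentials, including Maxwell molecules, we obtain a weak solution of finite entropy. The main step is an a priori bound on the density. It combines the entropy production with a family of moment inequalities that close in terms of the mass alone. The solution is then obtained by topological continuation from equilibrium.
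\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A gas between two coaxial cylinders that turn at different rates is kept out of equilibrium by the walls. At finite Knudsen number its steady state is described by the stationary Boltzmann equation with diffuse reflection \cite{Ce,So}. The rigorous results on such problems are of two kinds.

The first kind is perturbative. Esposito, Guo, Kim and Marra \cite{EGKM} constructed stable steady states for small variations of the wall temperature. Duan, Liu and Yang \cite{DLY} treated plane Couette flow with a small wall speed. Chang and Zhong \cite{CZ} recently allowed small shear and small temperature variations together, and obtained a Gaussian upper bound. For rotating cylinders, Arkeryd and Nouri \cite{AN05b,AN06} studied the hydrodynamic regime with given incoming data. Our starting point is the work of Duan, Wang and Wang \cite{DWW}. Their main theorem concerns cutoff hard potentials, equal wall temperatures and a sufficiently small relative speed $\alpha$. It gives a steady state near a Maxwellian, unique in its class, with a polynomially weighted bound on the remainder. They also prove stability under radial perturbations.

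The second kind allows large data and produces $L^1$ solutions. This theory is due to Arkeryd and Nouri. It covers the slab \cite{AN95,AN98,AN00}, including diffuse reflection, and the region between rotating cylinders when the incoming distribution is prescribed \cite{AN05a}. For the time-dependent hard-sphere equation in one space dimension, unconditional pointwise bounds were recently obtained by Zhu \cite{Zh}.

To our knowledge, existence between diffusely reflecting cylinders has not been proved for general wall speeds at a fixed Knudsen number, in any class of solutions. We prove it here, and for hard spheres we obtain bounded solutions.

\subsection{Reformulation of problem}
Let $0<r_0<r_1=1$ and $\Omega=\{x\in\R^2:r_0<|x|<1\}$. Write $r=|x|$ and $v=(\bar v,v_z)\in\R^2\times\R$, and let $v_r,v_\phi$ be the radial and azimuthal components of $\bar v$. We seek $F\ge0$ such that
\begin{equation}\label{BE}
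\bar v\cdot\nabla_xF=\frac1{\Kn}Q(F,F)\quad\text{in }\Omega\times\R^3,\qquad \int_\Omega\int_{\R^3}F\dd v\dd x=M_0.
\end{equation}
The wall $r=r_i$ has azimuthal speed $U_i\in\R$ and temperature $T_i>0$. The velocities arriving at the walls form the half-spaces $\Sigma_0^+=\{v_r<0\}$ and $\Sigma_1^+=\{v_r>0\}$, and we put $\Sigma_i^-=-\Sigma_i^+$. Diffuse reflection means that, at $r=r_i$,
\begin{equation}\label{BC}
F|_{\Sigma_i^-}=j_i\cM_i,\qquad j_i=\int_{\Sigma_i^+}|v_r|F\dd v,\qquad
\cM_i=\frac1{2\pi T_i^2}e^{-\frac{v_r^2+(v_\phi-U_i)^2+v_z^2}{2T_i}}.
\end{equation}
Note that $\int_{\Sigma_i^\pm}|v_r|\cM_i\dd v=1$. The case $T_0=T_1=1$, $U_0=0$, $U_1=\alpha$ is the one in \cite{DWW}.

With $u=v-v_*$, $v'=\frac{v+v_*}2+\frac{|u|}2\sigma$ and $v_*'=\frac{v+v_*}2-\frac{|u|}2\sigma$, the collision operator is
\[
Q(F,F)=\int_{\R^3}\int_{\Sp^2}B\,(F'F_*'-FF_*)\dd\sigma\dd v_*=Q_+(F,F)-\nu_FF,
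\]
where
\begin{equation}\label{kernel}
B=\Phi(|u|)\,b\Big(\frac u{|u|}\cdot\sigma\Big),\qquad 0\le b\le b_0,\qquad\int_{\Sp^2}b\dd\sigma=1.
\end{equation}
Hard potentials correspond to $\Phi(s)=s^\gamma$ with $0\le\gamma\le1$. Boundedness of $b$ is Grad's cutoff condition $0\le B_0(\cos\theta)\le C|\cos\theta|$ of \cite{DWW}, written in the $\sigma$-representation. The normalization of $b$ only rescales $\Kn$. Replacing $F$ by $F/\Kn$ and $M_0$ by $M_0/\Kn$, we set $\Kn=1$ from now on.

We call $F$ \emph{symmetric} if it depends only on $(r,v_r,v_\phi,v_z)$ and is even in $v_z$. For such $F$ the fluxes $j_0,j_1$ are constants, and
\[
\bar v\cdot\nabla_xF=v_r\partial_rF+\frac1r\big(v_\phi^2\partial_{v_r}-v_rv_\phi\partial_{v_\phi}\big)F.
\]
Write $\la\chi\ra(r)=\int\chi F\dd v$ and $[\chi]=\chi(v')+\chi(v_*')-\chi(v)-\chi(v_*)$. The moment equations read
\begin{equation}\label{mom}
\frac{\mathrm d}{\mathrm dr}\big(r\la v_r\chi\ra\big)=\big\la v_\phi^2\partial_{v_r}\chi-v_rv_\phi\partial_{v_\phi}\chi\big\ra+\frac r2\iiint BFF_*[\chi]\dd\sigma\dd v_*\dd v.
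\end{equation}
Let $t_b(x,v)$ be the backward exit time of the line $x-s\bar v$ from $\Omega$, and let $\tau(s)=\int_0^s\nu_F(x-s'\bar v,v)\dd s'$. The mild form of the equation is
\begin{equation}\label{mild}
F(x,v)=e^{-\tau(t_b)}F(x-t_b\bar v,v)+\int_0^{t_b}e^{-\tau(s)}Q_+(F,F)(x-s\bar v,v)\dd s.
\end{equation}

\subsection{Main results}
Let $W_a(v)=e^{a|v|^2}$.

\begin{definition}
A \emph{regular solution} is a symmetric $F\ge0$ of mass $M_0$ that satisfies \eqref{BC} and \eqref{mild} almost everywhere, with $W_aF\in L^\infty$ for some $a>0$.
\end{definition}

For a regular solution $Q_+(F,F)$ and $\nu_FF$ are bounded by a Gaussian. Hence \eqref{BE} holds almost everywhere and in distributions, and Green's formula and \eqref{mom} are valid.

\begin{theorem}\label{thm1}
Let $\gamma=1$. For all $r_0\in(0,1)$, $U_0,U_1\in\R$, $T_0,T_1>0$ and $M_0>0$, and every Knudsen number, problem \eqref{BE}--\eqref{BC} has a regular solution $F$ such that
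\begin{equation}\label{gauss}
C^{-1}e^{-C|v|^2}\le F(x,v)\le Ce^{-|v|^2/C}\quad\text{a.e. in }\Omega\times\R^3.
\end{equation}
The constant $C$ is uniform for $(U_0,U_1,T_0,T_1)$ in compact subsets of $\R^2\times(0,\infty)^2$.
\end{theorem}

For the remaining hard potentials we use the weak form of the collision term.

\begin{definition}
A \emph{weak solution} is a symmetric $F\ge0$ of mass $M_0$ with the following properties. First,
\[
\int_\Omega\iint|u|^{2+\gamma}FF_*\dd v_*\dd v\dd x<\infty.
\]
Second, there are outgoing traces $0\le g_i\in L^1(\Sigma_i^+,|v_r|\dd v)$ such that, with $j_i=\int_{\Sigma_i^+}|v_r|g_i\dd v$, every $\varphi\in C_c^2(\overline\Omega\times\R^3)$ satisfies
\begin{multline}\label{weak}
\int_\Omega\int F\,\bar v\cdot\nabla_x\varphi\dd v\dd x+\frac12\int_\Omega\iint FF_*\Big(\int_{\Sp^2}B[\varphi]\dd\sigma\Big)\dd v_*\dd v\dd x\\
=\sum_{i=0,1}\int_{|x|=r_i}\Big(\int_{\Sigma_i^+}|v_r|g_i\varphi\dd v-j_i\int_{\Sigma_i^-}|v_r|\cM_i\varphi\dd v\Big)\dd S_x.
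\end{multline}
\end{definition}

Taylor's formula at $(v+v_*)/2$ gives $|[\varphi]|\le C\|\nabla_v^2\varphi\|_\infty|u|^2$. So the collision integral converges absolutely, and no renormalization is needed.

\begin{theorem}\label{thm2}
Let $0\le\gamma<1$. For all data as in Theorem \ref{thm1}, problem \eqref{BE}--\eqref{BC} has a weak solution with $j_0,j_1>0$ and
\[
\int_\Omega\int F\,(1+|v|+\log^+F)\dd v\dd x<\infty.
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} remove the smallness of $\alpha$ from the existence statement of \cite{DWW}, for the same range of kernels, and they allow unequal wall temperatures. By \eqref{gauss}, the hard-sphere profile obtained here has Gaussian rather than polynomial tails, at every rotation speed.

We work in the physical velocity and use no result of \cite{DWW}. That paper shifts $v_\phi$ by a linear shear profile. As far as we can see, the shift should also enter the curvature terms, whereas the sheared equation studied there keeps them unchanged.
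\end{remark}

\begin{remark}
We make no claim of uniqueness or stability. We have also not been able to prove that the solution in Theorem \ref{thm2} is bounded. The density estimate of Lemma \ref{lem:rho} uses $\Phi(s)\le Cs$ for small $s$, which fails when $\gamma<1$.
\end{remark}

The proof rests on three points.

(i) The prescribed mass does not directly control the collision frequency, and the walls heat the gas. We test the equation with $2(v_r)_+^p-(v_r)_-^p$. This function is increasing, so the curvature term has a good sign. Its even part makes the collision term coercive, up to an error that is linear in the density. Gronwall's inequality then closes in terms of $M_0$.

(ii) Particles emitted by the outer wall give a lower bound for $F$ on a fixed set of velocities. Together with the entropy production, this bounds the density in $L\log L$. Using entropy production in this way is an idea of Arkeryd and Nouri \cite{AN95,AN00}.

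(iii) For hard spheres, integrals of the gain term over planes are bounded by the square of the density. This goes back to Carleman \cite{Ca}, and was used for contraction arguments in a slab in \cite{Ma,Gh}. It leads to an integral inequality for the density with a logarithmic kernel, for which $L\log L$ is exactly critical. We gain a small factor by taking $p$ small in (i).

Section \ref{sec2} contains the moment and entropy estimates, which are uniform over hard potentials. Section \ref{sec3} contains the $L^\infty$ estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}. Three lemmas on collision geometry, the gain term and continuation are collected in Appendix \ref{app}.

\smallskip
{\it Notations.} We write $\rho=\la1\ra$ and $J=j_0+j_1$, and we fix the set
\[
\cG=\{v:-2<v_r<-1,\ |v_\phi|<1,\ |v_z|<1\},\qquad|\cG|=4.
\]
Integrals in $r$ are over $(r_0,1)$, and pointwise bounds hold almost everywhere. We consider continuous functions $\Phi$ with
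\begin{equation}\label{H0}
\min(s,1)\le\Phi(s)\le2(1+s),
\end{equation}
and at times assume in addition that, for some $N\ge1$,
\begin{equation}\label{H1}
s/N\le\Phi(s)\le Ns.
\end{equation}
Constants $c,C>0$ depend only on $r_0$, $b_0$, $M_0$ and a number $T_*\ge1$ that bounds $|U_i|$, $T_i$ and $1/T_i$. They may also depend on $N$ in statements that assume \eqref{H1}. Other dependence is shown by subscripts.

\section{{\it A priori} moment and entropy estimates}\label{sec2}

In this section $\Phi$ satisfies \eqref{H0} and $F$ is a regular solution.

\begin{lemma}\label{lem:wall}
We have $J>0$ and
\begin{gather}
\int_{\R^3}|v_r|(1+|v|^2)F(r_i,v)\dd v\le CJ\qquad(i=0,1),\label{wall}\\
\la v_r^2\ra\le CJ,\qquad j_1\ge cJ,\qquad\int\la|\bar v|^2\ra\dd r\ge cJ.\label{press}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{mom}, $r\la v_r|v|^2\ra$ is constant. So the total energy flux arriving at the walls equals the total emitted flux, which is at most $CJ$. This proves \eqref{wall}.

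Let $P=r\la v_r^2\ra$. Taking $\chi=v_r$ gives $P'=\la v_\phi^2\ra\ge0$. The emitted particles give $P(r_i)\ge cj_i$, so $P(1)\ge cJ$. By \eqref{wall} and the Cauchy--Schwarz inequality, $P(1)\le Cj_1+C(j_1J)^{1/2}$. Hence $P\le CJ$ and $j_1\ge cJ$. In particular $J=0$ would force $F=0$, contrary to $M_0>0$. Finally,
\[
(1-r_0)P(1)=\int\big(P+(r-r_0)\la v_\phi^2\ra\big)\dd r\le\int\la|\bar v|^2\ra\dd r.\qedhere
\]
\end{proof}

Define
\[
R(r)=\iint\Phi(|u|)|u|^2FF_*\dd v_*\dd v.
\]

\begin{lemma}\label{lem:mom}
It holds that
\begin{equation}\label{mombd}
J+\int R\dd r+\int\la1+|v|\ra\dd r\le C.
\end{equation}
If \eqref{H1} holds, then also
\begin{equation}\label{lowmom}
\la|v_r|^{1+p}\ra\le C_p\qquad\text{for every }0<p\le2.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. A collision inequality.} For $0<p\le2$ let $\chi_p(v)=2(v_r)_+^p-(v_r)_-^p$, and put $y=|v_r|+|v_{*r}|$. We claim that
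\begin{equation}\label{coll}
\int_{\Sp^2}b\,[\chi_p]\dd\sigma\ge c_p|u|^p-C_p\,y^p\,\one_{\{|u|\le C_py\}}.
\end{equation}
By homogeneity we may take $|u|=2$. As $y\to0$, $[\chi_p]$ converges uniformly to $\chi_p(\sigma)+\chi_p(-\sigma)=|\sigma_r|^p$. The band $\{|\sigma_r|<t\}$ has area $4\pi t$, so \eqref{kernel} gives
\begin{equation}\label{band}
\int_{\Sp^2}b\,|\sigma_r|^p\dd\sigma\ge c_p
\end{equation}
for every direction of $u$. This proves \eqref{coll} when $y\le\eta_p|u|$, for some $\eta_p>0$. When $y>\eta_p|u|$, both $|[\chi_p]|$ and $|u|^p$ are at most $C_py^p$, and \eqref{coll} holds again.

\smallskip
{\it Step 2. Gronwall's inequality.} Let $E_p=r\la v_r\chi_p\ra$. This is comparable to $\la|v_r|^{1+p}\ra$, and $E_p(1)\le CJ$ by \eqref{wall}. Since $\chi_p$ is increasing in $v_r$, the curvature term in \eqref{mom} is nonnegative. (For $p\le1$, mollify $\chi_p$ first.) For $p=2$, \eqref{coll}, \eqref{H0} and \eqref{press} give
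\[
E_2'\ge cR-C\rho\,\la v_r^2+|v_r|^3\ra\ge cR-C\rho\,(E_2+J).
\]
Multiply by $\exp(C\int_{r_0}^r\rho)$, which lies between $1$ and a constant, and integrate. This yields
\begin{equation}\label{RJ}
\int R\dd r\le CJ.
\end{equation}
Under \eqref{H1}, inequality \eqref{coll} gives $E_p'\ge-C_p\rho E_p$, so that $E_p\le C_pJ$. Thus \eqref{lowmom} will follow from $J\le C$.

\smallskip
{\it Step 3. The bound on $J$.} Take $\chi=v_r\sqrt{1+|v|^2}$. Its Hessian is bounded, so $|[\chi]|\le C|u|^2$. Therefore $E=r\la v_r^2\sqrt{1+|v|^2}\ra$ satisfies
\[
E'\ge\big\la v_\phi^2\sqrt{1+|v|^2}\big\ra-CR,\qquad E(1)\le CJ.
\]
By \eqref{RJ}, both $\sup E$ and $\int\la v_\phi^2\sqrt{1+|v|^2}\ra\dd r$ are at most $CJ$. Hence $\int\la|\bar v|^3\ra\dd r\le CJ$. Now \eqref{press} and H\"older's inequality give
\[
cJ\le\int\la|\bar v|^2\ra\dd r\le CM_0^{1/3}J^{2/3}.
\]
So $J\le C$, and then $\int\la|\bar v|\ra\dd r\le C$.

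\smallskip
{\it Step 4. The axial velocity.} Since $F$ is even in $v_z$, half of the density has $v_{*z}v_z\le0$, and for such $v_*$ we have $|u|\ge|v_z|$. By \eqref{H0}, $R\ge\frac12\rho\,\la v_z^2\one_{\{|v_z|>1\}}\ra$. It follows that $\la|v_z|\ra\le\rho+(2R)^{1/2}$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:low}
We have $F\ge cJ$ on $(r_0,1)\times\cG$, and $j_0\ge cJ$. Moreover, if $\nu_F\le A(1+|v|)$ and $J\ge1/A$, then
\begin{equation}\label{glow}
F\ge C_A^{-1}e^{-C_A|v|^2}.
\end{equation}
\end{lemma}

\begin{proof}
If $v\in\cG$, then $|x-s\bar v|$ increases at rate at least one until it reaches the outer wall. So $\tau(t_b)\le C\int\la1+|v|\ra\dd r\le C$. The first term of \eqref{mild} gives $F\ge cj_1\ge cJ$ on $\cG$, including at $r=r_0$. Hence $j_0\ge cJ$.

For \eqref{glow}, we allow constants to depend on $A$. By Lemma \ref{lem:geo}, fix $\eta>0$ so that, for every $v$, the pairs $(v_*,\sigma)\in\cG\times\Sp^2$ with $|u|,|v_r'|,|v_{*r}'|\ge\eta$ have $b\dd\sigma\dd v_*$-measure at least $2$. Since $t_b\le2/|\bar v|$, the first term of \eqref{mild} gives $F\ge ce^{-C|v|^2}$ wherever $|v_r|\ge\eta$. Restricting the gain term to the above pairs and using conservation of energy, we get $Q_+(F,F)\ge ce^{-C|v|^2}$ for all $v$. Thus $Q_+(F,F)\ge c\,\nu_Fe^{-C|v|^2}$, with a larger $C$. Insert this in \eqref{mild} and use $\int_0^{t_b}\nu_Fe^{-\tau}\dd s=1-e^{-\tau(t_b)}$.
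\end{proof}

Every regular solution satisfies the hypotheses of \eqref{glow} for some $A$. So $|\log F|\le C_F(1+|v|^2)$, which justifies the entropy computations below. Let
\[
D(r)=\frac14\iiint B\,(FF_*-F'F_*')\log\frac{FF_*}{F'F_*'}\dd\sigma\dd v_*\dd v.
\]

\begin{lemma}\label{lem:ent}
We have $J\ge c$ and
\begin{equation}\label{entbd}
\int\big(D+\la\log^+F\ra+\rho\log^+\rho\big)\dd r+\sum_{i=0,1}\int_{\Sigma_i^+}|v_r|F\log^+F(r_i,v)\dd v\le C.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. Entropy balance.} Multiply the equation by $1+\log F$ and integrate. The mass flux vanishes at each wall, so
\begin{multline}\label{H}
\int rD\dd r+\sum_ir_i\int_{\Sigma_i^+}|v_r|F\log\frac F{j_i\cM_i}\dd v\\
=\sum_ir_i\Big(\int_{\Sigma_i^-}-\int_{\Sigma_i^+}\Big)|v_r|F\log\cM_i\dd v.
\end{multline}
The boundary terms on the left are nonnegative by Jensen's inequality; this is the Darroz\`es--Guiraud inequality \cite{DG}. The right side is at most $CJ$ by \eqref{wall}. Hence $\int D\dd r\le CJ$. The boundary part of \eqref{entbd} also follows, since
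\[
F\log^+F\le F\log\frac F{j_i\cM_i}+j_i\cM_i+CF.
\]

{\it Step 2. An $L\log L$ bound.} Fix $r$. For $K>1$ and $\eta\in(0,1)$ let
\[
\mathcal E=\{v:|v_r|\ge\eta,\ F(r,v)>KJ\}.
\]
By \eqref{press}, $|\mathcal E|\le C/(K\eta^2)$. Choose $\eta$ small and then $K$ large. By Lemma \ref{lem:geo}, for every $v$ there is a set of pairs $(v_*,\sigma)\in\cG\times\Sp^2$, of $b\dd\sigma\dd v_*$-measure at least $2$, on which
\[
|u|,\ |v_r'|,\ |v_{*r}'|\ge\eta,\qquad v',v_*'\notin\mathcal E.
\]
On this set $\Phi\ge\eta$, $F'F_*'\le K^2J^2$, and $F_*\ge cJ$ by Lemma \ref{lem:low}. If $F(r,v)>K_1J$ with $K_1$ large, it follows that
\[
(FF_*-F'F_*')\log\frac{FF_*}{F'F_*'}\ge cJF\log\frac FJ
\]
there. Consequently $D\ge cJ\int_{\{F>K_1J\}}F\log(F/J)\dd v$, and Step 1 gives
\begin{equation}\label{LlogL}
\int\la\log^+(F/J)\ra\dd r\le C.
\end{equation}

{\it Step 3. Conclusion.} Let $L,K>1$. Split the mass into the parts where $|v|>L$, where $F>KJ$, and the rest. By \eqref{mombd} and \eqref{LlogL},
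\[
M_0\le\frac CL+\frac C{\log K}+CKL^3J.
\]
Taking $L$ and $K$ large gives $J\ge c$. Since $J\le C$, \eqref{LlogL} bounds $\int\la\log^+F\ra\dd r$. Jensen's inequality with respect to the probability density $e^{-|v|}/(8\pi)$ gives $\rho\log\rho\le\la\log^+F\ra+C\la1+|v|\ra$. This proves \eqref{entbd}.
\end{proof}

Let $\cM=(2\pi)^{-1}e^{-|v|^2/2}$.

\begin{corollary}\label{cor:eq}
If $U_0=U_1=0$ and $T_0=T_1=1$, then every regular solution, of any mass, is a constant multiple of $\cM$.
\end{corollary}

\begin{proof}
The right side of \eqref{H} vanishes by conservation of mass and energy. So $D=0$, hence $Q(F,F)=0$ and $F$ is constant along characteristics. Those that reach the inner wall come from the outer wall and carry the value $j_1\cM$. Therefore $j_0=j_1$ and $F=j_1\cM$.
\end{proof}

\section{{\it A priori} $L^\infty$ estimates}\label{sec3}

In this section and the next, $\Phi$ satisfies both \eqref{H0} and \eqref{H1}.

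\subsection{Velocity averages along characteristics}
The first lemma accounts for the lines that are nearly tangent to a circle $|x|=r$.

\begin{lemma}\label{lem:tr}
Let $H\ge0$ be symmetric, and suppose that
\[
\int H(r,v)g(v\cdot n)\dd v\le h(r)\int_\R g
\]
for all $n\in\Sp^2$ and $g\ge0$. For $\kappa>0$ let $G=\int_0^{t_b}e^{-\kappa s}H(x-s\bar v,v)\dd s$. Then, for all $\delta>0$,
\begin{align}
\int|v_r|G(r,v)\dd v&\le C\iint H\dd v\dd\tilde r,\label{tr1}\\
\int_{\{|v_r|<\delta\}}G(r,v)\dd v&\le C\int h(\tilde r)\log\Big(1+\sqrt{\frac\delta{\kappa|r-\tilde r|}}\Big)\dd\tilde r.\label{tr2}
\end{align}
\end{lemma}

\begin{proof}
Fix $r$, and let $(\tilde r,\tilde v)$ be the polar coordinates of $(x-s\bar v,v)$. Free transport preserves $r\dd r\dd v$, so
\[
\tilde r\dd\tilde r\dd\tilde v=r|v_r|\dd s\dd v.
\]
A line meets a circle at most twice, so $(s,v)\mapsto(\tilde r,\tilde v)$ is at most two-to-one. This proves \eqref{tr1}.

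Put $d=|r-\tilde r|$ and $w=\max(|v_r|,|\tilde v_r|)$. The radial velocity is monotone along a line, so $s\ge d/w$. Conservation of speed and angular momentum gives
\[
v_r^2=\tilde v_r^2+\tilde v_\phi^2\,(1-\tilde r^2/r^2).
\]
Let $k=(\tilde r^2/r^2-1)_+^{1/2}$ and $\zeta=\min_\pm|\tilde v_r\pm k\tilde v_\phi|$. If $\tilde r\le r$, then $\zeta=|\tilde v_r|\le|v_r|=w$. If $\tilde r>r$, then $w=|\tilde v_r|$ and $v_r^2=\zeta\,(|\tilde v_r|+k|\tilde v_\phi|)$. In both cases $\zeta\le|v_r|\le w$ and $v_r^2\ge\zeta w$. Using $e^{-t}\le(1+t)^{-1/2}$, we obtain
\[
\frac{e^{-\kappa s}}{|v_r|}\one_{\{|v_r|<\delta\}}\le\frac{\one_{\{\zeta<\delta\}}}{\sqrt{\zeta(w+\kappa d)}}\le\frac{\one_{\{\zeta<\delta\}}}{\sqrt{\zeta(\zeta+\kappa d)}}.
\]
For fixed $r$ and $\tilde r$, the variable $\zeta$ is the modulus of one of two linear forms in $\tilde v$, each of norm at least one. So the integral of the right side against $H(\tilde r,\tilde v)\dd\tilde v$ is at most
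\[
4h(\tilde r)\int_0^\delta\frac{\mathrm d\zeta}{\sqrt{\zeta(\zeta+\kappa d)}}\le16\,h(\tilde r)\log\Big(1+\sqrt{\frac\delta{\kappa d}}\Big).
\]
The same change of variables now gives \eqref{tr2}.
\end{proof}

For a symmetric $F\ge0$ set $Y_a(F)=\|\la W_a\ra\|_{L^\infty(r_0,1)}$.

\begin{lemma}\label{lem:tail}
Let $F\ge0$ be symmetric, $\nu_*>0$, $0<\lambda\le1$, and
\[
G=\lambda\int_0^{t_b}e^{-\lambda\nu_*(1+|v|)s}Q_+(F,F)(x-s\bar v,v)\dd s.
\]
Then, for $L\ge1$ and $a>0$,
\begin{align}
\int_{\{|v|>L\}}G\dd v&\le C_{\nu_*}L^{-1/3}\Big(Y_0(F)^2+\iint Q_+(F,F)\dd v\dd r\Big),\label{tail0}\\
\int_{\{|v|>L\}}W_aG\dd v&\le C_{\nu_*}(\sqrt a\,L)^{-1/3}\,Y_a(F)^2.\label{taila}
\end{align}
\end{lemma}

\begin{proof}
For $a\ge0$, apply Lemma \ref{lem:tr} with $H=\lambda W_aQ_+(F,F)$, $\kappa=\lambda\nu_*L$ and $\delta=\epsilon L$. By \eqref{A1} we may take $h=C\lambda Y_a(F)^2$. Splitting at $|v_r|=\delta$ and using $\log(1+t)\le t$, we find
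\[
\int_{\{|v|>L\}}W_aG\dd v\le C_{\nu_*}\sqrt\epsilon\,Y_a(F)^2+\frac C{\epsilon L}\iint W_aQ_+(F,F)\dd v\dd r.
\]
For $a=0$ take $\epsilon=L^{-2/3}$. For $a>0$ use \eqref{A2} and take $\epsilon=(\sqrt a\,L)^{-2/3}$.
\end{proof}

\subsection{The density}
Let $F$ be a regular solution. By Lemmas \ref{lem:low} and \ref{lem:ent}, $F\ge c$ on $\cG$. So \eqref{H1} gives $\nu_F\ge\nu_0(1+|v|)$ for a constant $\nu_0>0$. Put $a_1=1/(8T_*)$. Since $J\le C$, \eqref{mild} yields
\begin{equation}\label{duh}
F\le Ce^{-2a_1|v|^2}+\int_0^{t_b}e^{-\nu_0(1+|v|)s}Q_+(F,F)(x-s\bar v,v)\dd s.
\end{equation}

\begin{lemma}\label{lem:rho}
There is a constant $S_0$ such that $\rho\le S_0$ for every regular solution.
\end{lemma}

\begin{proof}
Let $S=\|\rho\|_{L^\infty}$, which is finite, and assume $S\ge2$. Let $0<p\le\frac18$ and $\delta=\nu_0S^{2p-1}$. On $\{|v_r|\ge\delta\}$ we use \eqref{lowmom}. On $\{|v_r|<\delta\}$ we use \eqref{duh} and \eqref{tr2}, where $\kappa=\nu_0$ and, by \eqref{A1}, $h=C\rho^2\le CS\rho$. This gives
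\begin{equation}\label{Sineq}
S\le C_pS^{(1-2p)(1+p)}+C+CS\sup_r\int\rho(\tilde r)\log\Big(1+\frac{S^{p-1/2}}{|r-\tilde r|^{1/2}}\Big)\dd\tilde r,
\end{equation}
where $C$ does not depend on $p$. We split the last integral according to $d=|r-\tilde r|$.

On $\{d\le S^{-1-p}\}$ we use $\rho\le S$ and the concavity of the logarithm. The contribution is at most $2S^{-p}\log(1+2S^{3p/2})$.

On $\{d>S^{-1/2}\}$ the logarithm is at most $S^{p-1/4}$. The contribution is at most $CS^{-1/8}$.

On the remaining set the logarithm is at most $1+\frac32p\log S$. Distinguishing $\rho\le S^{1/4}$ from $\rho>S^{1/4}$, we get from \eqref{entbd}
\[
\int_{\{d\le S^{-1/2}\}}\rho\dd\tilde r\le2S^{-1/4}+\frac4{\log S}\int\rho\log^+\rho\dd\tilde r\le2S^{-1/4}+\frac C{\log S}.
\]

Dividing \eqref{Sineq} by $S$ and noting that $(1-2p)(1+p)<1$, we conclude that
\[
1\le C_1p+\omega_p(S).
\]
Here $C_1$ is independent of $p$ and $F$. The function $\omega_p$ is independent of $F$ and tends to zero at infinity. Fixing $p\le1/(2C_1)$ gives an upper bound on $S$.
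\end{proof}

\subsection{Gaussian bounds}

\begin{lemma}\label{lem:gauss}
There is a constant $a_*\in(0,a_1]$ such that every regular solution with $W_{a_*}F\in L^\infty$ satisfies $Y_{a_*}(F)\le S_0+2$ and \eqref{gauss}.
\end{lemma}

\begin{proof}
{\it Step 1. Tightness.} By Lemma \ref{lem:rho} and \eqref{mombd},
\[
\iint Q_+(F,F)\dd v\dd r=\iint\nu_FF\dd v\dd r\le CS_0\int\la|v|\ra\dd r\le C.
\]
Thus \eqref{duh} and \eqref{tail0} give $\la\one_{\{|v|>L\}}\ra\le CL^{-1/3}$ for $L\ge1$.

\smallskip
{\it Step 2. A Gaussian moment.} Let $0<a\le a_1$ and $K\ge1$. Split $\la W_a\ra$ at $|v|=a^{-1/4}$ and at $|v|=Ka^{-1/2}$. Use Lemma \ref{lem:rho} on the inner region, Step 1 on the middle region, and \eqref{duh} with \eqref{taila} on the outer region. Writing $Y_a=Y_a(F)$, we obtain
\[
Y_a\le e^{\sqrt a}S_0+Ce^{K^2}a^{1/12}+C_2K^{-1/3}Y_a^2.
\]
Choose $K$ so that $C_2K^{-1/3}(S_0+2)^2\le\frac12$. Then choose $a_*\le a_1$ so that the first two terms add up to at most $S_0+1$ for $a\le a_*$. These choices do not depend on $F$. For $a\le a_*$, the bound $Y_a\le S_0+2$ therefore implies $Y_a\le S_0+\frac32$.

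If $W_{a_*}F\in L^\infty$, then $a\mapsto Y_a$ is continuous on $[0,a_*)$, and $Y_0\le S_0$. So $Y_a\le S_0+\frac32$ on this interval. By monotone convergence the same holds at $a=a_*$.

\smallskip
{\it Step 3. Pointwise bounds.} By \eqref{duh} and \eqref{A3},
\[
\|W_{a_*}F\|_\infty\le C+C\|W_{a_*}F\|_\infty^{2/3}(S_0+2)^{4/3}.
\]
Hence $\|W_{a_*}F\|_\infty\le C$, and so $\nu_F\le C(1+|v|)$. The lower bound in \eqref{gauss} follows from \eqref{glow} and $J\ge c$.
\end{proof}

\section{Existence for the nonlinear problem: Proof of Theorem \ref{thm1}}\label{sec4}

We prove the following statement. It contains Theorem \ref{thm1} and will be used again in Section \ref{sec5}.

\begin{theorem}\label{thm3}
If $\Phi$ satisfies \eqref{H0} and \eqref{H1}, then \eqref{BE}--\eqref{BC} has a regular solution satisfying \eqref{gauss}.
\end{theorem}

\begin{proof}
Consider the wall data $(tU_i,\,1+t(T_i-1))$ for $0\le t\le1$. The estimates of Sections \ref{sec2} and \ref{sec3} are uniform in $t$. Write $W=W_{a_*}$ and $Y=Y_{a_*}$. Fix $0<j_-<j_+$ such that $j_-<j_1<j_+$ for all regular solutions of mass $M_0$ with these wall data.

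\smallskip
{\it Step 1. A compact convex set.} The positive constants $c_*,\Lambda,\Lambda_1,\Lambda_2$ and $j_{\max}\ge j_+$ will be fixed in Step 2. Let $\cK_0$ be the set of symmetric functions $F$ such that
\begin{gather}
c_*\one_\cG\le F\le\Lambda W^{-1},\label{K1}\\
\la W\one_{\{|v|>L\}}\ra\le\Lambda_1L^{-1/3}\quad\text{for all }L\ge1,\label{K2}\\
|\bar v\cdot\nabla_xF|\le\Lambda_2(1+|v|)W^{-1}\quad\text{in distributions}.\label{K3}
\end{gather}
This set is bounded, closed and convex in $L^2(\Omega\times\R^3)$, hence weakly compact. Its weak topology is induced by the norm $(\sum_k2^{-k}|(F,e_k)|^2)^{1/2}$, where $(e_k)$ is an orthonormal basis. We use this topology and set $\cK=\cK_0\times[0,j_{\max}]$.

If $F_n\to F$ in $\cK_0$, then
\begin{equation}\label{avg}
\int\psi F_n\dd v\to\int\psi F\dd v\quad\text{in }L^\infty(r_0,1)
\end{equation}
for every measurable $\psi(v_r,v_\phi,v_z)$ with $|\psi|\le CW$. To see this, first let $\psi\in C_c^\infty(\{v_r\ne0\})$. Testing \eqref{K3} with $\psi/v_r$ shows that the functions $r\int\psi F_n\dd v$ are uniformly Lipschitz, so the Arzel\`a--Ascoli theorem applies. A general $\psi$ is handled by truncation, using \eqref{K2}, and by approximation in $L^1$, using \eqref{K1}.

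In particular $Y$ is continuous on $\cK_0$. So the set
\[
\cU=\{(F,j)\in\cK:Y(F)<S_0+3,\ j_-<j<j_+\}
\]
is relatively open in $\cK$.

\smallskip
{\it Step 2. The map.} For $(F,j)\in\overline\cU$ and $t,\lambda\in[0,1]$, let $G$ solve
\[
\bar v\cdot\nabla_xG+\lambda\nu_FG=\lambda Q_+(F,F),
\]
with incoming data $j\cM_1$ at the outer wall and diffuse reflection at the inner wall. Here the wall Maxwellians are those of parameter $t$. A line that leaves the inner circle never returns to it. So $G$ is given explicitly. One integrates first along the lines issuing from the outer wall, which determines the flux $j_0[G]$ at the inner wall, and then along the remaining lines. The function $G$ is nonnegative and symmetric. Define
\[
\mathcal T_{t,\lambda}(F,j)=\Big(G,\ \frac{jM_0}{\|G\|_{L^1}}\Big).
\]

We now fix the constants so that $\mathcal T_{t,\lambda}(\overline\cU)\subset\cK$. Since $Y(F)\le S_0+3$, we have $\nu_F\le C(1+|v|)$. As in Lemma \ref{lem:low}, $G\ge cj_-$ on $\cG$. We set $c_*=cj_-$ and
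\[
j_{\max}=\max\Big(j_+,\ \frac{j_+M_0}{4c_*|\Omega|}\Big).
\]
The lower bound in \eqref{K1} gives $\nu_F\ge\nu_*(1+|v|)$, with $\nu_*>0$ determined by $c_*$. By \eqref{A2}, $j_0[G]\le Cj+C\iint Q_+(F,F)\dd v\dd r\le C$. Thus
\[
G\le Ce^{-2a_1|v|^2}+\lambda\int_0^{t_b}e^{-\lambda\nu_*(1+|v|)s}Q_+(F,F)(x-s\bar v,v)\dd s.
\]
Here $C$ and $\nu_*$ do not depend on $\Lambda,\Lambda_1,\Lambda_2,t,\lambda$. By \eqref{A3}, $WG\le C+C\Lambda^{2/3}$, which is at most $\Lambda$ once $\Lambda$ is large. Next, \eqref{taila} gives \eqref{K2} for $G$ with a suitable $\Lambda_1$. Finally, the equation for $G$ gives \eqref{K3} with a suitable $\Lambda_2$.

\smallskip
{\it Step 3. Continuity.} Suppose that $(F_n,j_n,t_n,\lambda_n)\to(F,j,t,\lambda)$. By \eqref{avg}, $\nu_{F_n}\to\nu_F$ pointwise. Also $F_n(r,\cdot)\rightharpoonup F(r,\cdot)$ in $L^2(\R^3)$ for almost every $r$. For such $r$, the products $F_nF_{n*}$ converge weakly in $L^2(\R^6)$ and are bounded by a fixed Gaussian. The identity
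\[
\int\psi\,Q_+(F_n,F_n)\dd v=\iiint BF_nF_{n*}\psi(v')\dd\sigma\dd v_*\dd v
\]
then shows that $Q_+(F_n,F_n)\rightharpoonup Q_+(F,F)$, again under a fixed Gaussian.

The flux $j_0[G_n]$ is a sum of two integrals, one of the outer wall data and one of $Q_+(F_n,F_n)$. Each is taken against an attenuation factor that is bounded and converges pointwise. Hence $j_0[G_n]\to j_0[G]$. The same argument applies to $\iint\varphi G_n$ for bounded $\varphi$ with compact support in $\{\bar v\ne0\}$, once the integration along lines is transferred to $\varphi$. In view of \eqref{K1}, $G_n\rightharpoonup G$ and $\|G_n\|_{L^1}\to\|G\|_{L^1}$. So $\mathcal T$ is jointly continuous.

\smallskip
{\it Step 4. Continuation.} At a fixed point of $\mathcal T_{t,\lambda}$ we have $F=G$ and $\|F\|_{L^1}=M_0$. Then $\bar v\cdot\nabla_xF=\lambda Q(F,F)$, and diffuse reflection holds at the inner wall. Conservation of mass gives $r\la v_r\ra\equiv0$. So the outgoing flux at the outer wall equals $j$, and diffuse reflection holds there too.

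Let $\bar j=M_0/\|\cM\|_{L^1(\Omega\times\R^3)}$. We have $\mathcal T_{0,0}(F,j)=(j\cM,\bar j)$. The estimates of Step 2 with $\lambda=0$ do not involve $F$, and they show that $j\cM\in\cK_0$ for $j_-\le j\le j_+$. Moreover $\bar j\cM$ is a regular solution for $t=0$. Hence $y_0=(\bar j\cM,\bar j)\in\cU$. We connect the constant map $y_0$ to $\mathcal T_{1,1}$ in three stages.

(a) The maps $(F,j)\mapsto\big(((1-\theta)\bar j+\theta j)\cM,\bar j\big)$, $0\le\theta\le1$, join $y_0$ to $\mathcal T_{0,0}$. Their only fixed point is $y_0$.

(b) Consider $\mathcal T_{0,\lambda}$ for $0<\lambda\le1$. At a fixed point, $\lambda F$ is a regular solution of mass $\lambda M_0$. By Corollary \ref{cor:eq}, the fixed point is $y_0$.

(c) Consider $\mathcal T_{t,1}$ for $0\le t\le1$. At a fixed point, $F$ is a regular solution of mass $M_0$ with $WF\in L^\infty$. By Lemma \ref{lem:gauss} and the choice of $j_\pm$, the fixed point lies in $\cU$.

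No fixed point lies on $\overline\cU\setminus\cU$. By Lemma \ref{lem:LS}, $\mathcal T_{1,1}$ has a fixed point. It is a regular solution, and it satisfies \eqref{gauss} by Lemma \ref{lem:gauss}.
\end{proof}

\section{General hard potentials: Proof of Theorem \ref{thm2}}\label{sec5}

Let $0\le\gamma<1$ and
\[
\Phi_n(s)=\min(s^\gamma,ns)+\frac sn.
\]
This satisfies \eqref{H0}, and \eqref{H1} with $N=n+1$. Let $F_n$ be the solution given by Theorem \ref{thm3}. Quantities associated with $F_n$ carry the index $n$. Apart from \eqref{lowmom} and \eqref{glow}, which we do not use here, the bounds of Section \ref{sec2} are uniform in $n$. We pass to subsequences without changing notation.

\smallskip
{\it Step 1. Weak limits.} By \eqref{wall}, \eqref{mombd}, \eqref{entbd} and the Dunford--Pettis theorem, $F_n\rightharpoonup F$ in $L^1(\Omega\times\R^3)$. Likewise, the outgoing traces converge weakly in $L^1(\Sigma_i^+,|v_r|\dd v)$ to some $g_i$. The limit $F$ is nonnegative and symmetric, and has mass $M_0$. By convexity it satisfies the integral bound in Theorem \ref{thm2}. Also $j_{i,n}\to j_i=\int_{\Sigma_i^+}|v_r|g_i\dd v$, and $j_i\ge c$.

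Each $F_n$ satisfies \eqref{weak} with kernel $B_n=\Phi_nb$. The linear terms converge, so only the collision term remains.

\smallskip
{\it Step 2. Strong convergence of averages.} For $\psi\in C_c^\infty(\{v_r\ne0\})$, take $\chi=\psi/v_r$ in \eqref{mom}. Since $|[\chi]|\le C_\psi|u|^2$, we get
\[
\Big|\frac{\mathrm d}{\mathrm dr}\big(r\la\psi\ra_n\big)\Big|\le C_\psi(\rho_n+R_n).
\]
The right side is bounded in $L^1$. Hence $\la\psi\ra_n\to\la\psi\ra$ strongly in $L^1(r_0,1)$. The family $F_n$ is tight and uniformly integrable, so this extends to all bounded measurable $\psi$. Apply it to $\psi=1$ and to a countable dense subset of $C_c(\R^3)$. Along a subsequence, and for almost every $r$, the measures $F_n(r,v)\dd v$ converge to $F(r,v)\dd v$ against bounded continuous functions. The same then holds for the product measures.

Let $\theta_L(u)\in[0,1]$ be continuous, equal to $1$ for $|u|\le L$ and to $0$ for $|u|\ge2L$. Then $\Phi_n(|u|)|u|^2\theta_L\to|u|^{2+\gamma}\theta_L$ uniformly. By Fatou's lemma and \eqref{mombd}, and letting $L\to\infty$,
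\[
\int_\Omega\iint|u|^{2+\gamma}FF_*\dd v_*\dd v\dd x\le C.
\]

{\it Step 3. The collision term.} Fix $\varphi\in C_c^2(\overline\Omega\times\R^3)$ and let constants depend on it. Put $A_\varphi=\int_{\Sp^2}b\,[\varphi]\dd\sigma$, so that $|A_\varphi|\le C\min(1,|u|^2)$. This function is continuous in $(v,v_*)$. For $u\ne0$ this is seen by rotating $\sigma$, and at $u=0$ it follows from the bound.

By \eqref{mombd} and Step 2, the region $|u|>L$ contributes $O(L^{-2})$ to the collision term, uniformly in $n$ and also in the limit. So it suffices to consider
\[
I_n(x)=\iint\Phi_n(|u|)\,\theta_L(u)\,A_\varphi\,F_nF_{n*}\dd v_*\dd v
\]
for fixed $L$. By Step 2, $I_n(x)$ converges for almost every $x$ to the corresponding integral for $F$. We show that $I_n$ is uniformly integrable.

Since $v_r'-v_{*r}'=|u|\sigma_r$, \eqref{band} with $p=2$ gives
\[
|I_n|\le C\iiint B_nF_nF_{n*}\,(v_r'-v_{*r}')^2\one_{\{|u|\le2L\}}\dd\sigma\dd v_*\dd v.
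\]
As in DiPerna and Lions \cite{DL}, we use the elementary inequality
\[
X\le KZ+\frac{(X-Z)\log(X/Z)}{\log K}\qquad(X,Z>0,\ K>1),
\]
with $X=F_nF_{n*}$ and $Z=F_n'F_{n*}'$. In the term containing $Z$ we exchange pre- and post-collisional velocities. By \eqref{press} and \eqref{mombd}, this gives
\[
|I_n|\le C_LK\rho_n\la v_r^2\ra_n+\frac{C_LD_n}{\log K}\le C_L\Big(K\rho_n+\frac{D_n}{\log K}\Big).
\]
By \eqref{entbd}, $\rho_n$ is uniformly integrable and $D_n$ is bounded in $L^1$. Since $K$ is arbitrary, $I_n$ is uniformly integrable. Vitali's theorem gives convergence of $\int_\Omega I_n\dd x$. Letting $L\to\infty$, we obtain \eqref{weak}. This proves Theorem \ref{thm2}.\qed

\appendix
\section{Some useful estimates}\label{app}

We use Archimedes' identity. For $n\in\Sp^2$, $y\in\R$, $u\ne0$ and $g\ge0$,
\begin{equation}\label{arch}
\int_{\Sp^2}g\Big(y\pm\frac{|u|}2\sigma\cdot n\Big)\dd\sigma=\frac{4\pi}{|u|}\int_{y-|u|/2}^{y+|u|/2}g\le\frac{4\pi}{|u|}\int_\R g.
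\end{equation}

\begin{lemma}\label{lem:geo}
Fix $v\in\R^3$, and let $\mathfrak m$ be the measure $b\dd\sigma\dd v_*$ on $\cG\times\Sp^2$, which has total mass $4$. For $0<\eta<1$ and measurable $\mathcal E\subset\R^3$,
\begin{align*}
\mathfrak m\{\min(|u|,|v_r'|,|v_{*r}'|)<\eta\}&\le C\eta,\\
\mathfrak m\{v'\in\mathcal E\text{ or }v_*'\in\mathcal E\}&\le C(\eta+|\mathcal E|/\eta),
\end{align*}
where $C$ depends only on $b_0$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{arch} and $\sup_v\int_\cG|v-v_*|^{-1}\dd v_*<\infty$.

For the second, let $\hat u=u/|u|$. The set $\{|\hat u\cdot\sigma|>1-\eta\}$ has measure at most $C\eta$. On its complement we change variables at fixed $\sigma$, as in \cite{ADVW}. The maps $v_*\mapsto v'$ and $v_*\mapsto v_*'$ have Jacobians $\frac18(1\mp\hat u\cdot\sigma)\ge\eta/8$. They are injective there, because a nonzero vector $y=u\mp|u|\sigma$ determines $|u|=|y|^2/(2|y\cdot\sigma|)$, and hence $u$.
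\end{proof}

For the last estimate in the next lemma we need a theorem of Oberlin and Stein \cite{OS}. The planar Radon transform $\mathscr Rg(e,t)=\int_{\{\xi\cdot e=t\}}g$ satisfies
\begin{equation}\label{OS}
\|\mathscr Rg\|_{L^3(\Sp^1\times\R)}\le C\|g\|_{L^{3/2}(\R^2)}.
\end{equation}
The link between the gain term and Radon transforms goes back to Carleman \cite{Ca} and Lions \cite{Li}.

\begin{lemma}
Assume $\Phi(s)\le Ns$. Let $F=F(v)\ge0$, $a\ge0$ and $f=W_aF$. With $C$ depending only on $N$ and $b_0$,
\begin{align}
\int W_aQ_+(F,F)\,g(v\cdot n)\dd v&\le C\|f\|_{L^1}^2\int_\R g\qquad(n\in\Sp^2,\ g\ge0),\label{A1}\\
\int W_aQ_+(F,F)\dd v&\le Ca^{-1/2}\|f\|_{L^1}^2\qquad(a>0),\label{A2}\\
\|W_aQ_+(F,F)\|_{L^\infty}&\le C\|f\|_{L^\infty}^{2/3}\|f\|_{L^1}^{4/3}.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Conservation of energy gives $W_a(v')FF_*=e^{-a|v_*'|^2}ff_*$. So the left side of \eqref{A1} is at most
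\[
Nb_0\iint ff_*\,|u|\int_{\Sp^2}e^{-a|v_*'|^2}g(v'\cdot n)\dd\sigma\dd v_*\dd v.
\]
Dropping the exponential and applying \eqref{arch} gives \eqref{A1}. For \eqref{A2}, take $g=1$, bound the exponential by $e^{-a(v_*'\cdot n)^2}$, and apply \eqref{arch} again.

For \eqref{A3}, use $W_a(v)\le W_a(v')W_a(v_*')$ and Carleman's representation:
\[
W_aQ_+(F,F)(v)\le C\int_{\R^3}\int_{\R^3}f(v+y)f(v+z)\,\delta(y\cdot z)\dd y\dd z.
\]
Write $y=s(\xi,1)$ and $z=s'(\xi',1)$, with $s,s'\in\R$ and $\xi,\xi'\in\R^2$. Let
\[
g(\xi)=\int_\R|s|\,f(v+s(\xi,1))\dd s.
\]
The double integral equals
\[
\iint g(\xi)g(\xi')\,\delta(1+\xi\cdot\xi')\dd\xi\dd\xi'=\int g(\xi')\,\frac1{|\xi'|}\,\mathscr Rg\Big(\frac{\xi'}{|\xi'|},-\frac1{|\xi'|}\Big)\dd\xi'.
\]
The substitution $t=1/|\xi'|$ shows that the factor multiplying $g(\xi')$ has $L^3(\R^2)$ norm at most $\|\mathscr Rg\|_{L^3}$. By H\"older's inequality and \eqref{OS}, the integral is at most $C\|g\|_{L^{3/2}}^2$.

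Splitting the integral that defines $g$ at $|s|=\ell$ and optimizing in $\ell$, we get
\[
g(\xi)\le C\|f\|_{L^\infty}^{1/3}\Big(\int_\R s^2f(v+s(\xi,1))\dd s\Big)^{2/3}.
\]
Since $\mathrm dy=s^2\dd s\dd\xi$, it follows that $\|g\|_{L^{3/2}}\le C\|f\|_{L^\infty}^{1/3}\|f\|_{L^1}^{2/3}$. This proves \eqref{A3}.
\end{proof}

The last lemma is a standard form of the Leray--Schauder principle; see \cite{GD}.

\begin{lemma}\label{lem:LS}
Let $\cK$ be a compact convex subset of a normed space, and let $\cU\subset\cK$ be relatively open. Let $\mathcal T:[0,1]\times\overline\cU\to\cK$ be continuous, with $\mathcal T_0\equiv y_0\in\cU$. If no $\mathcal T_\theta$ has a fixed point in $\overline\cU\setminus\cU$, then $\mathcal T_1$ has a fixed point in $\cU$.
\end{lemma}

\begin{proof}
The fixed points of all the maps $\mathcal T_\theta$ form a compact set $\Xi\subset\cU$. Choose a continuous $\vartheta:\cK\to[0,1]$ equal to $1$ on $\Xi$ and to $0$ outside $\cU$. Send $y\in\overline\cU$ to $\mathcal T_{\vartheta(y)}y$, and every other $y\in\cK$ to $y_0$. This map is continuous, so it has a fixed point by Schauder's theorem. The fixed point lies in $\cU$, hence in $\Xi$, where $\vartheta=1$.
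\end{proof}

\end{document}
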